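\documentclass[a4paper,twoside,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Valuations and orderings on coproducts of skew fields}
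\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_1$ and $K_2$ be skew fields with a common skew subfield $E$, and let $K_1\circ_EK_2$ denote their field coproduct, in the sense of P.\,M.\,Cohn. We consider the problem of extending valuations and orderings from the factors to the coproduct.

We prove that real valuations on $K_1$ and $K_2$ which agree on $E$ have a common extension to $K_1\circ_EK_2$ if $E$ is complete. No incomplete $E$ has this property for all $K_1$ and $K_2$. It follows that skew fields with a real valuation have the amalgamation property, over every base. An example shows that amalgamation fails for valuations of rank two.

We also prove an analogue for skew fields of Vinogradov's theorem on free products of ordered groups. If $K_1$ and $K_2$ are ordered and contain $\R$ in their centres, then the orderings extend to $K_1\circ_\R K_2$. Hence, any two ordered skew fields embed in a third. For ordered skew fields other than $\Q$, the orderings extend to $K_1\circ_\Q K_2$ if and only if neither factor contains an irrational algebraic number.
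\end{abstract}

\section{Summary of the results}\label{sec:res}

By an \textit{ordered group} we mean a group with a total order that is invariant on both sides. A \textit{valuation} on a skew field $K$ is a homomorphism $v$ from $K^\times$ to an ordered group, extended by $v(0)=\infty$, such that $v(a+b)\ge\min\{v(a),v(b)\}$. It is \textit{real} if the group is $(\R,+)$. The trivial valuation is allowed.

\begin{hypotheses}\label{hyp:main}
Let $K_1$ and $K_2$ be skew fields with a common skew subfield $E$. Let $R$ denote the ring coproduct $K_1\amalg_EK_2$, and let $U=K_1\circ_EK_2$ denote the universal skew field of fractions of $R$, called the \textit{field coproduct}.
\end{hypotheses}

\begin{hypotheses}\label{hyp:val}
In addition, let $K_1$ and $K_2$ carry real valuations that agree on $E$. Both are denoted by $v$.
\end{hypotheses}

Cohn~\cite{Cohn71} constructed $U$ in 1971, and so proved that skew fields can be amalgamated. Our main problem is the following.

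\medskip
\noindent\textit{Under Hypotheses~\ref{hyp:val}, does $v$ extend to $U$, or at least to some skew field that contains $K_1$ and $K_2$ over $E$?}
\medskip

As far as we know, the question about $U$ is due to Cohn, and was one of the motives for the theory of matrix valuations that he developed with M.\,Mahdavi-Hezavehi~\cite{CM,Mahdavi}. The wording above is ours, and we have not been able to compare it with the original. That theory describes a valuation on a skew field of fractions of $R$ by a determinant-like function on the square matrices over $R$. The difficulty is to produce such a function.

Amalgamation is classical when $K_1$ and $K_2$ are commutative. Valuations on free skew fields can be obtained from Mal'cev--Neumann series~\cite{Neumann}, or by the filtration methods of Cohn and A.\,I.\,Lichtman~\cite{Lichtman}. We know of no earlier answer for general factors. There is one evident obstruction.

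\begin{example}\label{ex:incomplete}
Suppose that $E$ is not complete, and let $K_1$ and $K_2$ be copies of its completion $\widehat E$. An element of $\widehat E-E$ has distinct copies $a_1,a_2\in U$. For any real valuation on $U$ extending $v$, these would be limits of the same sequence in $E$. Thus there is no such valuation.
\end{example}

In Section~\ref{sec:mat}, we represent the elements of $U$ by matrices in which each column has its entries in one factor, and we determine when such a matrix is invertible. In Section~\ref{sec:norms}, we review norms on vector spaces over a valued skew field.

\medskip

In Section~\ref{sec:real}, we solve the problem. Theorem~\ref{thm:real} says that \textit{if $E$ is complete, then $v$ extends to a real valuation on $U$}. Nothing is assumed about centrality, dimension, discreteness or defect. For arbitrary $E$, Corollary~\ref{cor:amalg} shows that \textit{$K_1$ and $K_2$ embed over $E$ in a common skew field with a real valuation}, and gives a necessary and sufficient condition for $v$ to extend to $U$.

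The determinant-like function is defined as a supremum over norms. Formulas of this kind, for a valuation that is already given, are known in combinatorial optimization through the work of K.\,Murota~\cite{Murota}, H.\,Hirai~\cite{Hirai} and T.\,Oki~\cite{Oki}. The closest is Hirai's formula for the degree of the Dieudonn\'e determinant of a linear matrix in free variables over $k[t]$. Here the formula has to serve as a definition, and we must prove that it has the properties of a determinant and is finite on invertible matrices.

\medskip

In Section~\ref{sec:krull}, we allow arbitrary value groups, abelian or not, but take $E$ to be a central coefficient field. Theorem~\ref{thm:krull} extends the valuations to $U$, with value group the free product of the given ones. The proof follows the pattern of Murota's relaxation method and of S.\,G.\,Langton's semistable reduction~\cite{Langton}: a matrix is modified until its leading part is invertible. The main point is to show that an optimal modification exists.

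\medskip

In Section~\ref{sec:ord}, we apply this to orderings. A.\,A.\,Vinogradov~\cite{Vinogradov} proved that orderings of groups extend to their free product; see also G.\,M.\,Bergman~\cite{Bergman}. Orderings on skew fields of fractions were described in terms of matrices by G.\,R\'ev\'esz~\cite{Revesz}. We show that \textit{orderings of skew fields with $\R$ in their centres extend to the field coproduct over $\R$}, and deduce that \textit{any two ordered skew fields embed in a third}. Theorem~\ref{thm:Q} determines when the orderings extend to the field coproduct over $\Q$. We leave open the case of a general central ordered subfield.

\medskip

Section~\ref{sec:ex} shows that amalgamation over an arbitrary skew subfield fails for valuations with values in $\Z^2$, and also for orderings.

\section{Matrices over coproducts}\label{sec:mat}

Hypotheses~\ref{hyp:main} are in force from now on. We often use the fact that the rank of a matrix is unchanged by extension of skew fields.

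An $n\times n$ matrix over a ring is \textit{full} if it is not the product of an $n\times(n{-}1)$ matrix and an $(n{-}1)\times n$ matrix. A non-full matrix becomes singular under every homomorphism to a skew field. For the following results on free ideal rings (firs), see~\cite[Sections 4.5, 5.3 and 5.4]{Cohn95}.

\begin{theorem}\label{thm:Cohn} {\normalfont (Cohn)} The following hold.
\begin{enumerate}[{\rm (i)}]
\item Every fir embeds in a skew field that it generates, and over which all its full matrices are invertible. This is its universal skew field of fractions.
\item The ring $R$ is a fir.
\item Let $D\supseteq E$ be a skew field. The ring $D_E\langle X\rangle$, freely generated by $D$ and a set $X$ of $E$-centralizing variables, is a fir. It is graded, with $D$ in degree $0$ and $\bigoplus_{x\in X}DxD$ in degree $1$, where $DxD\simeq D\otimes_ED$. \qed
\end{enumerate}
\end{theorem}

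\begin{definitions}\label{defs:typed}
A \textit{typed matrix} is a matrix $M$ in which each column is labelled by one of $K_1$, $K_2$, $E$, and has its entries in that skew field. We divide the columns into \textit{bands}. The $K_1$-columns form one band, the $K_2$-columns form another, and each $E$-column is a band by itself. For a band $b$, let $K_b$ be its label, $n_b$ its number of columns, and $M_b$ the corresponding submatrix.

Suppose that $M$ is $n\times n$. For a left $E$-subspace $W$ of the row space $E^n$, set
$$\df_M(W):=\dim_EW-\textstyle\sum_b\dim_{K_b}(K_bWM_b).$$
The dimension formula for sums and intersections gives
$$\df_M(W+W')+\df_M(W\cap W')\ge\df_M(W)+\df_M(W').$$
Hence, the subspaces on which $\df_M$ attains its maximum are closed under intersection.
\end{definitions}

The next result is a version for coproducts of Cohn's criterion for a linear matrix to be full; compare~\cite{Cohn95,FR}.

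\begin{proposition}\label{prop:crit}
For a typed $n\times n$ matrix $M$, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $M$ is singular over $U$.
\item $\df_M(W)>0$ for some subspace $W$ of $E^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(b)$\Rightarrow$(a). The matrix $M$ maps $UW$ into $\bigoplus_bUWM_b$, which has smaller dimension.

(a)$\Rightarrow$(b). Let $T:=U_E\langle x_b\rangle$, with one variable for each band, and let $L$ be its universal skew field of fractions. The maps $K_i\to L$, $a\mapsto x_iax_i^{-1}$, for $i=1,2$, agree on $E$ and define a map $R\to L$. Since $M$ is not full, its image is singular. Multiply each band $b$ of the image on the right by $x_b$. We obtain the matrix $M'$ with bands $x_bM_b$, which is therefore not full over $T$.

Write $M'=XY$ over $T$, where $X$ has $n-1$ columns. In degrees $0$ and $1$, we have $X_0Y_0=0$ and $M'=X_0Y_1+X_1Y_0$. Let $V$ be the left kernel of $X_0$, and $Z$ the right kernel of $Y_0$, both over $U$. Then $VM'Z=0$. Also $\rank X_0+\rank Y_0\le n-1$, so $\dim V+\dim Z\ge n+1$.

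Choose a right $E$-basis $(u_\lambda)$ of $U$, and write each $y\in V$ as $\sum u_\lambda w_\lambda$ with $w_\lambda\in E^n$. Let $W$ be the span of all the $w_\lambda$ so obtained. Then $\dim W\ge\dim V$. For $z=(z_b)\in Z$, the equation $yM'z=0$ says that $\sum_\lambda u_\lambda\otimes w_\lambda M_bz_b=0$ in $U\otimes_EU$, for each $b$. Thus $WM_bz_b=0$, and so $\dim Z\le\sum_b(n_b-\dim K_bWM_b)$. On adding, we find that $n+1\le n+\df_M(W)$.
\end{proof}

We shall use the usual linearization of rational expressions, in the following form.

\begin{definitions}\label{defs:pres}
A \textit{presentation} of $u\in U$ is a typed matrix
$$M=\begin{pmatrix}A&q\\p&d\end{pmatrix}$$
of size $(n{+}1)\times(n{+}1)$, with $n\ge0$, such that the last column is an $E$-column, the $n\times n$ \textit{core} $A$ is invertible over $U$, and $u=d-pA^{-1}q$. Then $M$ is invertible over $U$ if and only if $u\ne0$.

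An element $a\in K_i$ is presented by $\left(\begin{smallmatrix}-1&1\\a&0\end{smallmatrix}\right)$. Suppose that $M$ and $M'$ present $u$ and $u'$. Changing the sign of the last column of $M$ gives a presentation of $-u$. Block elimination shows that
\begin{equation}\label{eq:ops}
\begin{pmatrix}A&0&q\\0&A'&q'\\p&p'&d{+}d'\end{pmatrix},\qquad
\begin{pmatrix}A&q&0&0\\0&-1&p'&d'\\0&0&A'&q'\\p&d&0&0\end{pmatrix},\qquad
\begin{pmatrix}M&e\\-e^{\mathrm t}&0\end{pmatrix}
\end{equation}
present $u+u'$, $uu'$ and, if $u\ne0$, $u^{-1}$, respectively. Here the columns keep their labels, and $e$ is the last standard basis column. It follows that every element of $U$ has a presentation.
\end{definitions}

\begin{lemma}\label{lem:embed}
Let $R\to D$ be a homomorphism to a skew field. If each typed matrix that is invertible over $U$ is invertible over $D$, then the map extends to an embedding $U\to D$.
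\end{lemma}

\begin{proof}
To each presentation, assign the element $d-pA^{-1}q$ computed in $D$. This assignment respects negatives, sums and products. A presentation of $0$ is not full, and so is assigned $0$. By taking differences, we see that the assigned element depends only on the element of $U$ presented.
\end{proof}

\section{Review of norms}\label{sec:norms}

The material of this section is standard; see~\cite{GI} for local fields. We include the proofs about norms because our skew fields need not be complete or discretely valued.

\begin{definitions}
Let $K$ be a skew field with a real valuation $v$. On composing the Dieudonn\'e determinant~\cite{Dieudonne} with $v$, we obtain homomorphisms $\delta\colon\mathrm{GL}_n(K)\to\R$. They equal $v$ for $n=1$, vanish on permutation matrices, and are additive over the diagonal blocks of a block triangular matrix.

A \textit{norm} on a finite-dimensional left $K$-space $V$ is a function of the form
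$$N\bigl(\textstyle\sum_jx_je_j\bigr)=\min_j\{v(x_j)+\alpha_j\},$$
where $(e_j)$ is a basis and the $\alpha_j$ are real. Any basis in which $N$ has this form is said to be \textit{orthogonal}. The \textit{standard norm} on $K^n$ is given by the standard basis, with all $\alpha_j=0$.

We identify a basis $e=(e_j)$ of $K^n$ with the matrix whose rows are the $e_j$, and set $\vol_eN:=\sum_jN(e_j)-\delta(e)$.
\end{definitions}

\begin{proposition}\label{prop:norms} Let $N$ and $N'$ be norms on $K^n$.
\begin{enumerate}[{\rm (i)}]
\item Each subspace is spanned by part of an orthogonal basis for $N$.
\item The number $\vol N:=\vol_eN$ is the same for all orthogonal bases $e$.
\item Some basis is orthogonal for both $N$ and $N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that $K^n=Kx\oplus H$, and that $N(ax+y)\le N(ax)$ for all $a\in K$ and $y\in H$. Then the ultrametric inequality gives $N(y)\ge N(ax+y)$, and so $N(ax+y)=\min\{N(ax),N(y)\}$.

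In particular, let $e$ be orthogonal, let $x=\sum x_je_j\ne0$, and choose $l$ with $N(x)=v(x_l)+N(e_l)$. Exchanging $e_l$ for $x$ gives another orthogonal basis, and does not alter $\vol_eN$.

(i), (ii). Let $f$ be any basis. Suppose that, by exchanges starting from $e$, we have reached an orthogonal basis containing vectors $f'_1,\dots,f'_{j-1}$ with the same span as $f_1,\dots,f_{j-1}$. Let $f'_j$ be obtained from $f_j$ by deleting its components along these vectors. Then $N(f'_j)\ge N(f_j)$, and $f'_j$ can be exchanged for one of the remaining basis vectors. We end with an orthogonal basis $f'$ that differs from $f$ by a unitriangular matrix. This proves (i). It also gives $\vol_fN\le\vol_{f'}N=\vol_eN$, and (ii) follows by symmetry.

(iii). Let $x$ be a member of an orthogonal basis for $N$ at which $c:=N'(x)-N(x)$ is least. Then $N'\ge N+c$ everywhere. Include $x$ in an orthogonal basis for $N'$, and let $H$ be the span of the other members. For $y\in H$,
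$$N(ax+y)\le N'(ax+y)-c\le N'(ax)-c=N(ax).$$
Thus the observation applies to both norms. By (i), both restrict to norms on $H$, and we finish by induction.
\end{proof}

The following is the duality theorem for the assignment problem~\cite{Egervary}; see~\cite[Chapter 17]{Schrijver}. The case with infinite entries follows on replacing $\infty$ by a real number that tends to infinity.

\begin{theorem}\label{thm:Eg} {\normalfont (Egerv\'ary, 1931)}
For an $n\times n$ array $(a_{rc})$ in $\R\cup\{\infty\}$, the minimum of $\sum_ra_{r,\pi(r)}$ over all permutations $\pi$ equals the supremum of $\sum_r\alpha_r-\sum_c\beta_c$ over all real $\alpha_r$, $\beta_c$ such that $\alpha_r-\beta_c\le a_{rc}$ for all $r$, $c$. \qed
\end{theorem}

\section{If $E$ is complete, then real valuations extend}\label{sec:real}

In this section, Hypotheses~\ref{hyp:val} hold.

\begin{definitions}\label{defs:Delta}
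Let $M$ be a typed $n\times n$ matrix. A \textit{norming} of $M$ consists of a norm $N$ on $E^n$ and, for each band $b$, a norm $N_b$ on $K_b^{n_b}$, such that
$$N_b(xM_b)\ge N(x)\quad\text{for all }x\in E^n.$$
Its \textit{score} is $\vol N-\sum_b\vol N_b$. Let $\Delta(M)$ be the supremum of the scores.

A \textit{frame} is a pair $(P,Q)$, where $P\in\mathrm{GL}_n(E)$ and $Q$ is the direct sum, over the bands, of matrices $Q_b\in\mathrm{GL}_{n_b}(K_b)$. Then $PMQ^{-1}=(m'_{rc})$ is again typed. Set
$$\tau_{P,Q}(M):=\min_\pi\textstyle\sum_rv(m'_{r,\pi(r)})-\delta(P)+\sum_b\delta(Q_b).$$

Consider norms for which the rows of $P$ and of the $Q_b$ are orthogonal bases, with values $\alpha_r$ and $\beta_c$, respectively. We say that these norms \textit{lie in} the frame. They form a norming if and only if
\begin{equation}\label{eq:contract}
v(m'_{rc})\ge\alpha_r-\beta_c\quad\text{for all }r,c,
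\end{equation}
and the score is then $\sum\alpha_r-\sum\beta_c-\delta(P)+\sum\delta(Q_b)$. By Theorem~\ref{thm:Eg}, $\tau_{P,Q}(M)$ is the supremum of the scores of the normings that lie in $(P,Q)$. Hence,
\begin{equation}\label{eq:Delta}
\Delta(M)=\sup_{(P,Q)}\tau_{P,Q}(M)\in\R\cup\{\infty\}.
\end{equation}
\end{definitions}

\begin{proposition}\label{prop:Delta} The following hold.
\begin{enumerate}[{\rm (i)}]
\item $\Delta$ is unchanged by permuting rows, permuting columns, or changing the sign of a column. For a $1\times1$ matrix, $\Delta(a)=v(a)$.
\item If $M=\left(\begin{smallmatrix}M'&*\\0&M''\end{smallmatrix}\right)$ with $M'$, $M''$ square, then $\Delta(M)=\Delta(M')+\Delta(M'')$.
\item Suppose that $M$, $M'$, $M''$ agree outside one $E$-column, and that this column of $M$ is the sum of those of $M'$ and $M''$. Then $\Delta(M)\ge\min\{\Delta(M'),\Delta(M'')\}$.
\item If $M$ is singular over $U$, then $\Delta(M)=\infty$.
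\end{enumerate}
\end{proposition}

\begin{proof}
(i) is clear from~\eqref{eq:Delta}.

(ii). The rows of $M''$ determine a coordinate subspace of $E^n$, and its columns determine one of each $K_b^{n_b}$. By Proposition~\ref{prop:norms}(i) for these subspaces, every norming of $M$ lies in a frame $(P,Q)$ in which $P$ and $Q$ are block upper triangular. The diagonal blocks give frames $(P',Q')$ and $(P'',Q'')$ for $M'$ and $M''$, and every pair of frames arises in this way. Now $PMQ^{-1}$ is block upper triangular, and a permutation that avoids its zero block preserves both diagonal blocks. Thus $\tau_{P,Q}(M)=\tau_{P',Q'}(M')+\tau_{P'',Q''}(M'')$. Take suprema.

(iii). Take any norming of $M'$ and any norming of $M''$. By Proposition~\ref{prop:norms}(iii), both lie in one frame $(P,Q)$. The distinguished column is a band by itself, so $PMQ^{-1}$, $PM'Q^{-1}$ and $PM''Q^{-1}$ are related as $M$, $M'$ and $M''$ are. Each permutation uses exactly one entry of that column. Hence, $\tau_{P,Q}(M)\ge\min\{\tau_{P,Q}(M'),\tau_{P,Q}(M'')\}$, and this is at least the smaller of the two scores.

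(iv). By Proposition~\ref{prop:crit}, $\df_M(W)>0$ for some $W$. Choose a frame that contains bases of $W$ and of the $K_bWM_b$. Then $PMQ^{-1}$ has $\dim W$ rows that are supported in fewer than $\dim W$ columns. Thus $\tau_{P,Q}(M)=\infty$.
\end{proof}

Completeness is needed only for the converse of (iv).

\begin{proposition}\label{prop:finite}
If $E$ is complete and $\Delta(M)=\infty$, then $M$ is singular over $U$.
\end{proposition}

\begin{proof}
Let $\omega$ be an ultrafilter on a set $X$, and let $K$ be one of $E$, $K_1$, $K_2$. Let $K^\omega$ be the ring of families $(a_x:x\in X)$ in $K$ with $v(a_x)$ bounded below, modulo the ideal of those with $\lim_\omega v(a_x)=\infty$. It is a skew field containing $K$, and $E^\omega\subseteq K_i^\omega$. We write $\df^\omega_M$ for the function of Definitions~\ref{defs:typed} formed over these skew fields.

We first show that $\df^\omega_M$ takes a positive value for some $\omega$. For $t\in\N$, choose a norming with score at least $nt$. By Proposition~\ref{prop:norms}(iii), it lies in a frame $(P_t,Q_t)$ in which the standard norms also lie. Rescale the basis vectors so that they have standard norm $0$. Then all entries of $P_t^{\pm1}$ and $Q_t^{\pm1}$ have non-negative value. By Proposition~\ref{prop:norms}(ii), the $\delta$-terms in the score vanish.

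Number the rows and columns so that $\alpha_1\ge\dots\ge\alpha_n$ and $\beta_1\ge\dots\ge\beta_n$. Then $\alpha_j-\beta_j\ge t$ for some $j$. By~\eqref{eq:contract}, the $(r,c)$ entry of $P_tMQ_t^{-1}$ has value at least $t$ whenever $r\le j\le c$. Let $\omega$ be a non-principal ultrafilter on $\N$. The index $j$ and the numberings are constant on a set in $\omega$. The families $(P_t)$ and $(Q_t)$ thus give a frame over the ultrapowers in which $M$ has $j$ rows supported in $j-1$ columns. The corresponding $j$ basis vectors span a subspace on which $\df^\omega_M$ is positive.

Now, among all triples $(X,\omega,W)$ with $W$ a subspace of $(E^\omega)^n$, choose one for which $\df^\omega_M(W)$ is largest and, subject to this, $\dim W$ is smallest. After permuting coordinates, $W$ is the row space of a matrix $(\mathbf I\ \ Y)$, where $Y$ is represented by a family $(Y_x)$ of matrices over $E$.

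Let $\omega^2$ be the ultrafilter on $X\times X$ consisting of the sets $S$ such that
$$\bigl\{x:\{y:(x,y)\in S\}\in\omega\bigr\}\in\omega.$$
The two projections induce two embeddings $K^\omega\to K^{\omega^2}$. They fix $K$ and are compatible with the inclusions $E\subseteq K_i$. Extending $W$ along them gives two subspaces, on each of which $\df_M^{\omega^2}$ takes the largest possible value. The same is then true of their intersection. By the choice of $\dim W$, the two subspaces are equal. Writing $v$ also for the least value of the entries of a matrix, we have $\lim_{\omega^2}v(Y_x-Y_y)=\infty$.

Hence, for each $t\in\N$, there is some $x(t)$ such that $v(Y_{x(t)}-Y_y)\ge t$ for $\omega$-almost all $y$. The sequence $(Y_{x(t)})$ is Cauchy, so it has a limit over $E$, and this limit equals $Y$ over $E^\omega$. Thus $W=E^\omega W_0$ for a subspace $W_0$ of $E^n$. Then $\df_M(W_0)=\df^\omega_M(W)>0$, and Proposition~\ref{prop:crit} applies.
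\end{proof}

\begin{theorem}\label{thm:real}
If {\normalfont Hypotheses~\ref{hyp:val}} hold and $E$ is complete, then $v$ extends to a real valuation $w$ on $K_1\circ_EK_2$. For any presentation $M$ of $u$, with core $A$,
$$w(u)=\Delta(M)-\Delta(A).$$
If $v$ takes integer values on $K_1^\times$ and $K_2^\times$, then so does $w$ on $U^\times$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:finite}, $\Delta(A)$ is finite, so we may define $\nu(M):=\Delta(M)-\Delta(A)$. By Propositions~\ref{prop:Delta}(iv) and~\ref{prop:finite}, $\nu(M)=\infty$ if and only if $u=0$.

Let $M$ and $M'$ present $u$ and $u'$, and let $S$ be the first matrix in~\eqref{eq:ops}. Its core has $\Delta$-value $\Delta(A)+\Delta(A')$. Let $S'$ and $S''$ be obtained from $S$ by replacing the last column with $(q;0;d)$ and $(0;q';d')$, respectively. Up to permutations, $S'$ is block triangular with diagonal blocks $M$ and $A'$. Hence $\nu(S')=\nu(M)$, and similarly $\nu(S'')=\nu(M')$. Each of the three last columns is a sum or difference of the other two. By Proposition~\ref{prop:Delta}(i) and (iii),
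\begin{equation}\label{eq:three}
\text{each of $\nu(S)$, $\nu(M)$, $\nu(M')$ is at least the minimum of the other two.}
\end{equation}
If $u'=-u$, then $\nu(S)=\infty$, and so $\nu(M)=\nu(M')$. Keeping $M'$ fixed, we see that $w(u):=\nu(M)$ is independent of the presentation of $u$. Now~\eqref{eq:three} gives $w(u+u')\ge\min\{w(u),w(u')\}$.

Up to permutations, the second matrix in~\eqref{eq:ops} is block triangular with diagonal blocks $M$ and $M'$. Its core is block triangular with diagonal blocks $A$, $-1$ and $A'$. Thus $w(uu')=w(u)+w(u')$.

For $a\in K_i$, the presentation $\left(\begin{smallmatrix}-1&1\\a&0\end{smallmatrix}\right)$ gives $w(a)=v(a)$. The last assertion follows from~\eqref{eq:Delta}.
\end{proof}

\begin{corollary}\label{cor:amalg}
With {\normalfont Hypotheses~\ref{hyp:val}}, and with hats denoting completions, the following hold.
\begin{enumerate}[{\rm (i)}]
\item There is a skew field with a real valuation that contains $K_1$ and $K_2$ over $E$, as valued skew subfields.
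\item $v$ extends to a real valuation on $U$ if and only if every full matrix over $R$ remains full over $\widehat K_1\amalg_{\widehat E}\widehat K_2$.
\item For a given $E$, such an extension to $U$ exists for all $K_1$ and $K_2$ if and only if $E$ is complete.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). Apply Theorem~\ref{thm:real} to $\widehat K_1\circ_{\widehat E}\widehat K_2$.

(ii). If full matrices remain full, then $U$ embeds in this valued skew field, by Lemma~\ref{lem:embed}. Conversely, suppose that $v$ extends to $U$. Then $R\to\widehat U$ factors through $\widehat K_1\amalg_{\widehat E}\widehat K_2$. A full matrix over $R$ is invertible over $\widehat U$, and so is full over the intermediate ring.

(iii) follows from Theorem~\ref{thm:real} and Example~\ref{ex:incomplete}.
\end{proof}

\section{Arbitrary value groups}\label{sec:krull}

In this section, value groups are written multiplicatively. They may be non-abelian, so we work with leading terms in place of determinants.

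\begin{hypotheses}\label{hyp:krull}
Let $E=k$ be a central subfield of both $K_1$ and $K_2$. For $i=1,2$, let $v\colon K_i^\times\to G_i$ be a surjective valuation that is trivial on $k$, and suppose that $k$ maps onto the residue skew field. Give $G:=G_1*G_2$ any ordering that extends those of $G_1$ and $G_2$. Such an ordering exists by~\cite{Vinogradov}.
\end{hypotheses}

\begin{notation}\label{not:gr}
Let $\gr K_i$ be the associated $G_i$-graded $k$-algebra. Each of its components is one-dimensional and is spanned by a unit. Set $\Gamma:=\gr K_1\amalg_k\gr K_2$. Write $\gr K_i=k\oplus\mathfrak a_i$, where $\mathfrak a_i$ is the sum of the components of degree other than $1$. Then $\Gamma$ is the direct sum of $k$ and the alternating tensor products of $\mathfrak a_1$ and $\mathfrak a_2$; see~\cite{Cohn59}. Thus $\Gamma=\bigoplus_{g\in G}kt_g$ is $G$-graded, where each $t_g$ is a unit, which we now fix.

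Let $H_i$ and $H$ be the groups of homogeneous units of $\gr K_i$ and $\Gamma$. The natural map $H_1*_{k^\times}H_2\to H$ is an isomorphism, since it is one on $k^\times$ and on the quotient $G$.

A \textit{weighting} of a matrix $M=(m_{rc})$ with entries in $K_1\cup K_2$ consists of row weights $g_r\in G$ and column weights $h_c\in G$ such that
$$v(m_{rc})\ge g_rh_c^{-1}\quad\text{for all }r,c.$$
An entry is \textit{tight} if equality holds. Let $\overline M$ be the matrix over $\Gamma$ obtained by replacing the tight entries with their leading terms, and the other entries with $0$. The matrix
$$M^\circ:=(t_{g_r}^{-1}\,\overline m_{rc}\,t_{h_c})$$
has entries in $k$, and is invertible if and only if $\overline M$ is.

Suppose that the column weights of $M$ are the row weights of $M'$, and that each entry of $MM'$ is computed within one $K_i$. Then $MM'$ is weighted, $\overline{MM'}=\overline M\,\overline{M'}$, and $(MM')^\circ=M^\circ M'^\circ$. Multiplying all the weights of $M$ on the right by one element of $G$ leaves $\overline M$ unchanged.
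\end{notation}

\begin{lemma}\label{lem:col}
Let $B$ be a matrix over one $K_i$, with row weights $(g_r)$ and column weights $(h_c)$.
\begin{enumerate}[{\rm (i)}]
\item There is an invertible matrix $Q$ over $K_i$, with row and column weights $(h_c)$ and with $Q^\circ$ invertible, such that $BQ$ has exactly $\rank B$ non-zero columns and $(BQ)^\circ$ has exactly $\rank B^\circ$ non-zero columns. In particular, $\rank B^\circ\le\rank B$.
\item If $B^\circ$ is invertible, then so is $B$, and $B^{-1}$ has row weights $(h_c)$ and column weights $(g_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We perform column reduction. Call a column \textit{free} until it has been used as a pivot column. Choose a row $(x_c)$ with a non-zero free entry, and with a tight free entry if there is such a row. Choose a free $c$ for which $v(x_c)h_c$ is least. For every other free $c'$, we have $v(x_c^{-1}x_{c'})\ge h_ch_{c'}^{-1}$. Thus $x_{c'}$ can be cleared by an elementary matrix of the required kind. Do this, make $c$ a pivot column, and continue until the free columns are zero.

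The pivots form the diagonal of a triangular submatrix. Once the free columns have no tight entry, they never acquire one. Hence the non-zero columns of $(BQ)^\circ$ are those with tight pivots, and (i) follows.

In (ii), $BQ$ is, up to permutations, triangular with tight diagonal. Back substitution shows that $(BQ)^{-1}$ has the stated weights, and hence so does $B^{-1}=Q(BQ)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $M$ be a weighted, typed $n\times n$ matrix. If $M^\circ$ is invertible, then $M$ is invertible over $U$.
\end{lemma}

\begin{proof}
Arrange the rows in order of increasing weight. Let $W$ be a subspace of $k^n$, and let the rows of $P$ be a basis of $W$ in echelon form. Give the columns of $P$ the weights $g_r$, and give each row the weight of its pivot column. This is a weighting, and $P^\circ$ has the same pivots as $P$. By Lemma~\ref{lem:col}(i),
$$\dim W=\rank(PM)^\circ\le\textstyle\sum_b\rank(PM_b)^\circ\le\sum_b\rank(PM_b).$$
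Thus $\df_M(W)\le0$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{definitions}\label{defs:wp}
A \textit{weighted presentation} of $u\in U$ is a presentation $M$ of $u$, together with a weighting for which $\overline A$ is invertible. Its \textit{degree} and \textit{symbol} are
$$\gamma:=g_{n+1}h_{n+1}^{-1}\qquad\text{and}\qquad\sigma:=\overline d-\overline p\,\overline A^{-1}\overline q\in kt_\gamma.$$
We have $\sigma\ne0$ if and only if $\overline M$ is invertible. By Lemma~\ref{lem:lift},
\begin{equation}\label{eq:zero}
\text{every weighted presentation of $0$ has symbol $0$.}
\end{equation}

The constructions of Definitions~\ref{defs:pres} can be weighted as follows. In each case, the symbol is found by the same block elimination, performed over $\Gamma$.

(1) For $a\in K_i^\times$, use row weights $(1,v(a))$ and column weights $(1,1)$. The symbol is the leading term of $a$. For a negative, keep the weights; the symbol changes sign.

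(2) For a sum, translate the weights so that both last columns have weight $1$, and give the last row the weight $\min\{\gamma,\gamma'\}$. This is then the degree, and the symbol is the component of $\sigma+\sigma'$ in this degree.

(3) For a product, translate the weights so that the last column of $M$ has the same weight as the last row of $M'$. The entry $-1$ is then tight. The degree is $\gamma\gamma'$ and the symbol is $\sigma\sigma'$.

(4) For an inverse, assume that $\sigma\ne0$. Give the new row the weight $h_{n+1}$ and the new column the weight $g_{n+1}$. The degree is $\gamma^{-1}$ and the symbol is $\sigma^{-1}$.

Finally, we say that $PMQ$ is \textit{equivalent} to $M$ if $P=\left(\begin{smallmatrix}P_0&0\\ *&1\end{smallmatrix}\right)$ is invertible over $k$, and $Q$ is the direct sum of invertible matrices over $K_1$ and $K_2$ on the corresponding bands and the identity on the $k$-columns. Equivalent presentations present the same element.
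\end{definitions}

For $J\subseteq\{1,\dots,n\}$, write $J^+:=J\cup\{n{+}1\}$.

\begin{lemma}\label{lem:raise}
Let $M$ be a weighted presentation of $u\ne0$. Let $J,C\subseteq\{1,\dots,n\}$ have the same size, and suppose that all tight entries in the rows $J^+$ lie in the columns $C$. Then $M$ can be reweighted to give a weighted presentation of larger degree, in which some entry $(r,c)$ with $r\in J^+$, $c\notin C$ is tight. The entries $\overline m_{rc}$ with $r\in J^+$, $c\in C$, and those with $r\notin J^+$, $c\notin C$, are unchanged.
\end{lemma}

\begin{proof}
Since $M$ is invertible over $U$ and $|J^+|>|C|$, some $m_{rc}$ with $r\in J^+$, $c\notin C$ is non-zero. Let $\varepsilon>1$ be the least of the corresponding elements $g_r^{-1}v(m_{rc})h_c$. Multiply the weights of the rows in $J^+$ and of the columns in $C$ on the right by $\varepsilon$.

This gives a weighting with the stated properties. No entry with $r\notin J^+$, $c\in C$ is now tight. The old and the new $\overline A$ are therefore block triangular, in opposite directions, with the same square diagonal blocks. Hence the new one is invertible. The new degree is $g_{n+1}\varepsilon h_{n+1}^{-1}>\gamma$.
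\end{proof}

\begin{proposition}\label{prop:improve}
If a weighted presentation of $u\ne0$ has symbol $0$, then some equivalent weighted presentation has larger degree.
\end{proposition}

\begin{proof}
Here $M^\circ$ is singular and $A^\circ$ is invertible, so $\xi M^\circ=0$ for some $\xi\in k^{n+1}$ with $\xi_{n+1}=1$. For each $g$ that is the weight of a row in the support of $\xi$, choose one such row, taking the last row when $g=g_{n+1}$. Replace it with $\sum_{g_r=g}\xi_r\cdot(\text{row }r)$. This gives an equivalent presentation with the same weights, and $M^\circ$ undergoes the same row operations.

We now have a set $J^+$ of rows, with pairwise distinct weights, whose sum in $M^\circ$ is zero. Let $B$ be the submatrix of $M$ formed by these rows. A tight entry in a $k$-column has $g_r=h_c$. Hence each $k$-column of $B^\circ$ has at most one non-zero entry, and so is zero.

A tight entry in a $K_i$-column has $G_ig_r=G_ih_c$. Divide $J^+$ into $s_i$ classes according to the coset $G_ig_r$. Rows in different classes have disjoint supports in $B_i^\circ$, so the rows in each class sum to zero there. Thus $\rank B_i^\circ\le|J^+|-s_i$.

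The graph with vertices the cosets $G_1g$ and $G_2g$, and with an edge joining $G_1g$ to $G_2g$ for each $g\in G$, is the Bass--Serre tree of $G_1*G_2$. The $|J^+|$ edges $g_r$ therefore have at least $|J^+|+1$ endpoints; that is, $s_1+s_2\ge|J^+|+1$. It follows that
$$\rank B_1^\circ+\rank B_2^\circ\le|J^+|-1=|J|.$$

Apply to $M$ the column operations that Lemma~\ref{lem:col}(i) provides for $B_1$ and $B_2$. The non-zero columns of $B^\circ$ then form a set $C\subseteq\{1,\dots,n\}$ with $|C|\le|J|$. As $A^\circ$ is invertible, $|C|=|J|$. Now use Lemma~\ref{lem:raise}.
\end{proof}

To see that the degree cannot be increased indefinitely, we need a finiteness result.

\begin{lemma}\label{lem:values}
Let $B$ be an $l\times m$ matrix over $K_i$. Let $P$ and $P'$ range over the $l\times l$ and $m\times l$ matrices over $k$ such that $P'B$ is invertible. Then $v$ takes only finitely many values on the entries of the matrices $(PB)(P'B)^{-1}$.
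\end{lemma}

\begin{proof}
Non-zero elements with distinct values are $k$-linearly independent. Hence $v$ takes finitely many values on any finite-dimensional $k$-subspace of $K_i$.

View $(P,P')$ as a point of an affine space $k^N$, with the Zariski topology. A polynomial function $k^N\to K_i$ has closed zero set, and its image lies in a finite-dimensional $k$-subspace. By Noetherian induction, it suffices to show that each irreducible closed set $X$ has a non-empty open subset that contributes only finitely many values.

The ring $\Lambda$ of polynomial functions $X\to K_i$ is a domain, since $X$ is irreducible. It is a quotient of a polynomial ring over $K_i$ in $N$ central variables. Thus it is Noetherian, and has an Ore skew field of fractions. Regard $P'B$ as a matrix over $\Lambda$.

If it is singular over the skew field of fractions, then $P'Bz=0$ for a non-zero column $z$ over $\Lambda$, and the open set where $z\ne0$ contributes nothing. Otherwise, $P'BZ=f\mathbf I$ for a matrix $Z$ over $\Lambda$ and a non-zero $f\in\Lambda$. On the open set where $f\ne0$, we have $(PB)(P'B)^{-1}=(PBZ)f^{-1}$. Both $f$ and the entries of $PBZ$ are polynomial functions, so only finitely many values occur.
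\end{proof}

\begin{proposition}\label{prop:max}
Let $M$ be a weighted presentation of $u\ne0$. Among the weighted presentations equivalent to $M$, there is one of largest degree.
\end{proposition}

\begin{proof}
Let $S\subseteq G$ be a finite set that contains $1$ and the finite values given by Lemma~\ref{lem:values} for the bands $M_1$ and $M_2$. Consider any weighted presentation $M'=PMQ$ equivalent to $M$. It suffices to find an equivalent one whose degree is at least as large, and is a product of at most $2n+1$ elements of $S\cup S^{-1}$.

For $i=1,2$, the columns of the band $A_i'^\circ$ are independent. Hence some rows of $A'_i$ form a square matrix $C_i$ with $C_i^\circ$ invertible. Replace $M'_i$ with $M'_iC_i^{-1}$. By Lemma~\ref{lem:col}(ii), we obtain an equivalent weighted presentation $(m_{rc})$ of the same degree. The new band has the form $(PM_i)(P'M_i)^{-1}$, where $P'$ consists of rows of $P$. So all non-zero entries now have values in $S$.

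Since the core has invertible leading matrix, we may permute the first $n$ rows so that $m_{cc}$ is tight for every $c\le n$. Draw an arrow from $r\le n+1$ to $c\le n$ whenever $m_{rc}$ is tight. Let $J$ be the set of $c\le n$ that can be reached from $n+1$.

If no $m_{r,n+1}$ with $r\in J^+$ is tight, apply Lemma~\ref{lem:raise} with $C=J$. The degree increases, the entries $m_{cc}$ with $c\le n$ stay tight, and either $J$ grows or some such $m_{r,n+1}$ becomes tight. After finitely many steps, the latter holds. Then there are distinct $c_1,\dots,c_l\le n$, with $l\ge0$, such that the entries in positions $(n{+}1,c_1),(c_1,c_2),\dots,(c_l,n{+}1)$ are tight. The degree is now the telescoping product
$$g_{n+1}h_{n+1}^{-1}=v(m_{n+1,c_1})\,v(m_{c_1c_1})^{-1}\,v(m_{c_1c_2})\cdots v(m_{c_lc_l})^{-1}\,v(m_{c_l,n+1}),$$
which is to be read as $v(m_{n+1,n+1})$ if $l=0$.
\end{proof}

\begin{theorem}\label{thm:krull}
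If {\normalfont Hypotheses~\ref{hyp:krull}} hold, then the leading-term maps $K_i^\times\to H_i$ extend to a homomorphism $\ell\colon U^\times\to H$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item The degree of $\ell(u)$ defines a valuation $w\colon U^\times\to G_1*G_2$ that extends $v$.
\item If the component of $\ell(u)+\ell(u')$ in degree $\min\{w(u),w(u')\}$ is non-zero, then $u+u'\ne0$ and this component is $\ell(u+u')$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Definitions~\ref{defs:wp}(1)--(3), the elements that have a weighted presentation form a subring of $U$ containing $K_1$ and $K_2$. By Propositions~\ref{prop:improve} and~\ref{prop:max}, any weighted presentation of a non-zero element can be replaced with one that has non-zero symbol and no smaller degree. By Definitions~\ref{defs:wp}(4), the subring is then a skew field, and so is $U$.

Suppose that two weighted presentations of $u$ have non-zero symbols $\sigma$ and $\sigma'$. Their difference presents $0$. By~\eqref{eq:zero}, the component of $\sigma-\sigma'$ in the smaller of the two degrees vanishes, and this forces $\sigma=\sigma'$. Define $\ell(u):=\sigma$.

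Definitions~\ref{defs:wp}(1)--(3) now show that $\ell$ is a homomorphism that extends the leading-term maps and satisfies (ii). They also give a weighted presentation of $u+u'$ of degree $\min\{w(u),w(u')\}$. By the first paragraph, $w(u+u')$ is at least this large.
\end{proof}

\section{Orderings}\label{sec:ord}

We use two classical results, from~\cite{Albert} and~\cite{Neumann}. Embeddings of ordered skew fields are understood to preserve the order.

\begin{theorem}\label{thm:AN} Let $K$ be an ordered skew field.
\begin{enumerate}[{\rm (i)}]
\item {\normalfont (Albert, 1940)} Every element of $K$ that is algebraic over the centre is central.
\item {\normalfont (Neumann, 1949)} $K$ embeds in an ordered skew field whose centre contains $\R$. \qed
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ord}
If $K_1$ and $K_2$ are ordered skew fields whose centres contain $\R$, then their orderings extend to an ordering of $K_1\circ_\R K_2$.
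\end{theorem}

\begin{proof}
Give $K_i$ its natural valuation, whose valuation ring is the convex hull of $\Z$. The residue skew field is Archimedean and contains $\R$, so it equals $\R$. Thus Hypotheses~\ref{hyp:krull} hold with $k=\R$.

The sign of an element of $K_i^\times$ depends only on its leading term. We therefore have homomorphisms $H_i\to\{\pm1\}$ that agree on $\R^\times$, and these define a sign homomorphism on $H=H_1*_{\R^\times}H_2$. Declare $u\in U^\times$ to be positive if $\ell(u)$ has sign $+1$. This extends the given orderings. Products of positive elements are positive, and exactly one of $u$ and $-u$ is positive.

Let $u$ and $u'$ be positive, with $w(u)\le w(u')$. We use Theorem~\ref{thm:krull}(ii). If $w(u)<w(u')$, then $\ell(u+u')=\ell(u)$. Otherwise, $\ell(u')=\lambda\ell(u)$ for some real $\lambda>0$, and $\ell(u+u')=(1+\lambda)\ell(u)$. In both cases, $u+u'$ is positive.
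\end{proof}

With Theorem~\ref{thm:AN}(ii), this gives the following.

\begin{corollary}
Any two ordered skew fields embed in a common ordered skew field. \qed
\end{corollary}

\begin{theorem}\label{thm:Q}
For ordered skew fields $K_1$ and $K_2$, both different from $\Q$, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item The given orderings extend to an ordering of $K_1\circ_\Q K_2$.
\item $K_1\circ_\Q K_2$ can be ordered.
\item Every element of $K_1$ or $K_2$ that is algebraic over $\Q$ lies in $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). If $a\in K_1-\Q$ and $b\in K_2-\Q$, then $ab\ne ba$, by the decomposition of the ring coproduct into alternating tensor products. By Theorem~\ref{thm:AN}(i), neither $a$ nor $b$ is algebraic.

(c)$\Rightarrow$(a). We first embed $K_i$ in an ordered skew field $L_i$ with a central copy of $\R$ such that $K_i\otimes_\Q\R\to L_i$ is injective.

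Let $F$ be the field of real algebraic numbers, and let $K_i'\supseteq K_i$ be given by Theorem~\ref{thm:AN}(ii). By (c), the tensor product of $F$ with the centre of $K_i$ is a field. Hence $K_i\otimes_\Q F$ is simple, and embeds in $K'_i$.

Partition a transcendence basis of $\R$ into infinite sequences, and let $\partial$ be the derivation of $\R$ that sends each term to the next. Its field of constants is $F$. Let $L_i:=K'_i((s))$, with $s$ central, ordered by the sign of the lowest coefficient. Embed $\R$ in the centre of $L_i$ by
$$\lambda\mapsto\textstyle\sum_{m\ge0}\partial^m(\lambda)s^m/m!.$$
Real numbers that are linearly independent over $F$ have non-zero Wronskian, so their images are linearly independent over $K'_i$. For this copy of $\R$, we therefore have $K_i\otimes_\Q\R\subseteq K'_i\otimes_F\R\subseteq L_i$, as required.

By Theorem~\ref{thm:ord} and Lemma~\ref{lem:embed}, it remains to show the following. If a typed $n\times n$ matrix $M$ for $(\Q,K_1,K_2)$ is singular over $L_1\circ_\R L_2$, then it is singular over $K_1\circ_\Q K_2$.

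As $-1$ is not a square in $L_i$, the ring $L_i\otimes_\R\C$ is a skew field. Its subring $K_i\otimes_\Q\C$ is a directed union of Noetherian domains, and so has an Ore skew field of fractions $D_i\subseteq L_i\otimes_\R\C$. The group $\operatorname{Aut}(\C)$ acts on $D_i$, fixing $K_i$.

By Proposition~\ref{prop:crit}, $\df_M$ is positive on some subspace of $\R^n$. On extending scalars, we see that the function $\df_M$ formed over $(\C,D_1,D_2)$ has a positive maximum. By Definitions~\ref{defs:typed}, there is a smallest subspace $W$ of $\C^n$ on which this maximum is attained. It is invariant under $\operatorname{Aut}(\C)$, whose fixed field is $\Q$. So the reduced echelon basis of $W$ is rational. Thus $\df_M(W\cap\Q^n)>0$ over $(\Q,K_1,K_2)$, and Proposition~\ref{prop:crit} completes the proof.
\end{proof}

\section{Failure of amalgamation}\label{sec:ex}

Commutative valued fields can be amalgamated whatever their value groups. For skew fields, Corollary~\ref{cor:amalg}(i) already fails in rank two.

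\begin{proposition}
There exist skew fields $K_1$ and $K_2$, with valuations in the lexicographically ordered group $\Z^2$ that agree on a common skew subfield $E$, such that no valued skew field, with any value group, contains both as valued skew subfields over $E$.
\end{proposition}

\begin{proof}
Let $F_0:=\Q(c_j,d_j:j\in\Z)$ be a rational function field, and let $F:=F_0(\lambda)\subseteq F_0((\lambda))$. Let $\theta$ be the automorphism of $F_0((\lambda))$ that acts on coefficients by $c_j\mapsto c_{j+1}$ and $d_j\mapsto d_{j+1}$. The series $a:=\sum_{j\ge0}c_{-j-1}\lambda^j$ and $b:=\sum_{j\ge0}d_j\lambda^j$ satisfy
\begin{equation}\label{eq:theta}
\theta(a)=c_0+\lambda a,\qquad\theta(b)=\lambda^{-1}(b-d_0).
\end{equation}
They are algebraically independent over $F$. Indeed, suppose that $f(a,b)=0$, with $f\ne0$ of least degree. Applying $\partial/\partial c_{-j-1}$ and $\partial/\partial d_j$ for large $j$ shows that both partial derivatives of $f$ vanish at $(a,b)$. Then $f$ is constant, which is impossible.

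For $i=1,2$, let $\Lambda_i$ be the algebra over the polynomial ring $F[s]$ with generators $a_i$, $b_i$ and the relation
$$a_ib_i-b_ia_i=(i-1)s.$$
It is a Noetherian domain, and $\Lambda_i/s\Lambda_i=F[a,b]$. Each non-zero element is uniquely $s^mf$ with $f\notin s\Lambda_i$. Give it the value $(m,m')$, where $m'$ is the $\lambda$-adic order of the image of $f$ in $F[a,b]$. This defines a valuation $v$ on the Ore skew field of fractions $D_i$.

The formulas~\eqref{eq:theta} preserve the defining relation. They therefore extend $\theta|_F$ to an automorphism of $D_i$ that fixes $s$ and preserves $v$. Let $K_i:=D_i(x;\theta)$, where $xfx^{-1}=\theta(f)$, with the Gauss valuation $v(\sum f_jx^j)=\min_jv(f_j)$. The two valuations agree on $E:=F(s)(x;\theta)$.

In a common valued extension, $z:=a_1-a_2$ would satisfy $xzx^{-1}=\lambda z$. Since $x$ has trivial value and $\lambda$ does not, $z=0$. Similarly, $b_1=b_2$. Then $s=a_2b_2-b_2a_2=a_1b_1-b_1a_1=0$, a contradiction.
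\end{proof}

For orderings, the obstruction from uniqueness of roots, which is familiar for ordered groups, applies also to skew fields.

\begin{example}
Order $F:=\Q(t_r:r\in\R)$ so that each $t_r$ is positive and is infinitesimal over $\Q(t_{r'}:r'<r)$. The increasing bijections of $\R$ act faithfully on $F$ and preserve the order. The translation $\theta\colon r\mapsto r+1$ has two distinct increasing square roots, $\rho_1$ and $\rho_2$.

Order $K_i:=F((y_i;\rho_i))$ by the sign of the lowest coefficient. Both $K_i$ contain the ordered skew field $E:=F((x;\theta))$, where $x=y_i^2$. An element of an ordered skew field has at most one positive square root. In a common ordered extension over $E$, we would thus have $y_1=y_2$, and hence $\rho_1=\rho_2$. So there is no such extension.
\end{example}

\begin{thebibliography}{99}

\bibitem{Albert}
A.\,A.\,Albert, {\em On ordered algebras}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{46} (1940), 521--522.

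\bibitem{Bergman}
George M.\,Bergman, {\em Ordering coproducts of groups and semigroups}, J.\ Algebra \textbf{133} (1990), 313--339.

\bibitem{Cohn59}
P.\,M.\,Cohn, {\em On the free product of associative rings}, Math.\ Z.\ \textbf{71} (1959), 380--398.

\bibitem{Cohn71}
P.\,M.\,Cohn, {\em The embedding of firs in skew fields}, Proc.\ London Math.\ Soc.\ (3) \textbf{23} (1971), 193--213.

\bibitem{Cohn95}
P.\,M.\,Cohn, {\em Skew fields. Theory of general division rings}, Encyclopedia Math.\ Appl.\ \textbf{57}, Cambridge University Press, Cambridge, 1995.

\bibitem{CM}
P.\,M.\,Cohn and M.\,Mahdavi-Hezavehi, {\em Extensions of valuations on skew fields}, pp.\,28--41 in: {\em Ring theory, Antwerp 1980}, Lecture Notes in Math.\ \textbf{825}, Springer, Berlin, 1980.

\bibitem{Dieudonne}
Jean Dieudonn\'e, {\em Les d\'eterminants sur un corps non commutatif}, Bull.\ Soc.\ Math.\ France \textbf{71} (1943), 27--45.

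\bibitem{Egervary}
J.\,Egerv\'ary, {\em Matrixok kombinatorius tulajdons\'agair\'ol}, Mat.\ Fiz.\ Lapok \textbf{38} (1931), 16--28.

\bibitem{FR}
Marc Fortin and Christophe Reutenauer, {\em Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em.\ Lothar.\ Combin.\ \textbf{52} (2004), B52f.

\bibitem{GI}
O.\,Goldman and N.\,Iwahori, {\em The space of $\mathfrak p$-adic norms}, Acta Math.\ \textbf{109} (1963), 137--177.

\bibitem{Hirai}
Hiroshi Hirai, {\em Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, SIAM J.\ Appl.\ Algebra Geom.\ \textbf{3} (2019), 523--557; arXiv:1805.11245.

\bibitem{Langton}
Stacy G.\,Langton, {\em Valuative criteria for families of vector bundles on algebraic varieties}, Ann.\ of Math.\ (2) \textbf{101} (1975), 88--110.

\bibitem{Lichtman}
A.\,I.\,Lichtman, {\em Valuation methods in division rings}, J.\ Algebra \textbf{177} (1995), 870--898.

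\bibitem{Mahdavi}
M.\,Mahdavi-Hezavehi, {\em Matrix valuations and their associated skew fields}, Resultate Math.\ \textbf{5} (1982), 149--156.

\bibitem{Murota}
Kazuo Murota, {\em Computing the degree of determinants via combinatorial relaxation}, SIAM J.\ Comput.\ \textbf{24} (1995), 765--796.

\bibitem{Neumann}
B.\,H.\,Neumann, {\em On ordered division rings}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{66} (1949), 202--252.

\bibitem{Oki}
Taihei Oki, {\em Computing valuations of the Dieudonn\'e determinants}, J.\ Symbolic Comput.\ \textbf{116} (2023), 284--323; arXiv:1907.04512.

\bibitem{Revesz}
G\'abor R\'ev\'esz, {\em Ordering epic $R$-fields}, Manuscripta Math.\ \textbf{44} (1983), 109--130.

\bibitem{Schrijver}
Alexander Schrijver, {\em Combinatorial optimization. Polyhedra and efficiency}, Springer, Berlin, 2003.

\bibitem{Vinogradov}
A.\,A.\,Vinogradov, {\em On the free product of ordered groups}, Mat.\ Sbornik N.S.\ \textbf{25(67)} (1949), 163--168. English translation by V.\,Lebed and A.\,Mortier, arXiv:1703.05781.

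\end{thebibliography}

\end{document}
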